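# Bayesian Inference with a Glassy Signal: Replica Symmetry on the Nishimori Line and the Sharp Reconstruction Threshold of the Planted Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations in a signal can change both the feasibility of inference and the geometry of the posterior. We study this for the planted spin glass on random $d$-regular graphs, with an Ising prior of coupling $\kappa$ and signal strength $\beta$. A recent cavity computation predicted that a glassy prior gives rise to static replica symmetry breaking (RSB) on the Nishimori line, and left open whether inference is possible in that phase. We prove that the phase does not exist: the posterior is replica symmetric at every $\beta>0$, for any prior on any regular expander. We then determine the whole information-theoretic phase diagram. Unless the prior is ferromagnetic, reconstruction is possible if and only if $\sinh^2\kappa+\sinh^2\beta>1/(d-2)$. In particular, a glassy signal can be reconstructed at every $\beta>0$, with an overlap bounded below uniformly in $\beta$. A polynomial-time algorithm reaches the threshold for all paramagnetic priors and covers part of the glassy region.

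## I. Introduction

Bayesian inference estimates a hidden signal by combining noisy data with a prior. When the prior and the noise level are known, the posterior lies on the Nishimori line [2], and one expects it to have no static RSB phase [3]. This expectation is the reason why the replica-symmetric (RS) cavity method is trusted in Bayes-optimal problems. Most of the evidence for it concerns signals with independent components.

Dell'Abate and Budzynski [1] tested it on a planted spin glass whose signal is drawn from an Ising model on the observation graph. Using the cavity method, they obtained a reconstruction threshold for paramagnetic priors. For ferromagnetic priors they found that the data help only when $\beta>\kappa$. For glassy priors they predicted a static RSB posterior below a line $\beta_{\rm rsb}(\kappa)>0$, which is their region 5. The dominant solution they found there has zero overlap with the signal, but their method could not decide whether inference is possible. They also argued that a sufficiently glassy prior shrinks the range of $\beta$ in which inference is easy.

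In this paper we establish the phase diagram rigorously, for every degree $d\ge3$. It is summarized in Table I. The paramagnetic and ferromagnetic thresholds agree with [1]. The glassy region does not: the posterior is replica symmetric, reconstruction is always possible, and the structure of the prior never raises the algorithmic threshold.

| Prior | Signal strength | Reconstruction |
|---|---|---|
| glassy, $\kappa<\kappa_{\rm rsb}$ | every $\beta>0$ | possible; easy if $\beta>\beta_c(0)$ or if $\kappa$ is close enough to $\kappa_{\rm rsb}$ |
| paramagnetic, $\kappa_{\rm rsb}\le\kappa\le\kappa_c$ | $0<\beta\le\beta_c(\kappa)$ | impossible |
| paramagnetic | $\beta>\beta_c(\kappa)$ | easy |
| ferromagnetic, $\kappa>\kappa_c$ | $0<\beta\le\kappa$ | easy, no gain over the prior |
| ferromagnetic | $\beta>\kappa$ | easy, strict gain over the prior |

*Table I. The phase diagram, with $\sinh^2\beta_c(\kappa)=1/(d-2)-\sinh^2\kappa$. The posterior is replica symmetric in every row.*

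Section II defines the problem and reviews earlier work. Section III states the results and discusses each phase of the prior. Section IV lists what remains open. The longer proofs are in Appendices A–C.

## II. Set-up of the Problem

### A. Definition of the model

#### 1. The planted spin glass with structured prior

Let $G=(V,E)$ be a uniformly random simple $d$-regular graph, with $N$ vertices and $M=dN/2$ edges. For an edge $e=(i,j)$ write $s_e=s_is_j$, and for $S\subset E$ write $s_S=\prod_{e\in S}s_e$. The signal $s\in\{\pm1\}^N$ has law

$$P_\kappa(s)=\frac1{Z_\kappa(G)}\exp\Big(\kappa\sum_e s_e\Big).$$

We observe $G$ and the labels $J_e=s_e\xi_e$. The $\xi_e$ are i.i.d. signs of mean $t=\tanh\beta$, independent of $(G,s)$, and $\beta>0$ throughout. The posterior is

$$P(\sigma\mid G,J)=\frac1{Z(G,J)}\exp\Big(\sum_e(\kappa+\beta J_e)\sigma_e\Big).\tag{1}$$

We write $\langle\cdot\rangle$ and $\mathrm{Cov}$ for posterior averages and covariances, and $\mathbb E$ for the average over instances. We set $\theta=\tanh\kappa$ and $\theta_e=\tanh(\kappa+\beta J_e)$. "With high probability" (w.h.p.) refers to $N\to\infty$ with all other parameters fixed.

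*Known results on the prior.* Let $\kappa_c=\operatorname{atanh}(1/(d-1))$ and $\kappa_{\rm rsb}=-\operatorname{atanh}(1/\sqrt{d-1})$. Besides textbook tools, we use three published facts.

**(F1)** For $\kappa\in[\kappa_{\rm rsb},\kappa_c]$, $N^{-1}\mathbb E\ln Z_\kappa\to\Phi_\kappa:=\ln2+\frac d2\ln\cosh\kappa$. For $\kappa<\kappa_{\rm rsb}$ the limit is strictly smaller than $\Phi_\kappa$. See [4, Theorem 1.1] for $\kappa<0$ and [5] for $\kappa\ge0$. The endpoints follow by Lipschitz continuity in $\kappa$.

**(F2)** W.h.p. all adjacency eigenvalues of $G$ except the top one have modulus at most $2\sqrt{d-1}+o(1)$ [6].

**(F3)** Let $\kappa>\kappa_c$. The event $\sum_is_i=0$ has vanishing probability. Conditionally on $\sum_is_i>0$, the spatial average of any local function of $s$ converges in probability to its value in the plus state of the $d$-regular tree [7, Theorems 2.4 and 2.5, Lemma 4.1].

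#### 2. Relation with previous works

Known concentration theorems for the overlap [8, 9] add side information to the model and average over its strength. A small perturbation could itself select a pure state, so these theorems do not decide whether the unperturbed measure (1) has RSB. Our Lemma 1 starts from the fact that derivatives along the Nishimori line are squared covariances, found for uniform priors in [10, 11]. We bound the derivative at a fixed $\beta$ by the Cauchy–Schwarz step that also bounds the total influence of a monotone Boolean function [12].

For the prior alone, the RS phase is studied in [4] and, more recently, in [13, 14]. In that phase our problem can be compared, by quiet planting [15], with a degree-regular version of the labelled block model of [16]. Threshold algorithms, including robust ones, are known for block models with independent edges [17–19]. For the unlabelled regular model, [20] gives a detection algorithm. None of these works treats a signal drawn from the glassy phase, where quiet planting fails by (F1).

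Our impossibility proof adapts the usual comparison with tree reconstruction [21]. Our algorithm combines the Kesten–Stigum martingale [22] with held-out data, as in [23], and a semidefinite relaxation, as in [24]. The principle that a small overlap enforces the cavity equations, used in Appendix B, appears in [25].

### B. Bayesian inference and Bayes optimality

#### 1. Bayesian estimators

The overlap of two configurations is $O(s,\sigma)=N^{-1}\sum_is_i\sigma_i$. Because of the spin-flip symmetry, only $|O|$ is meaningful. Reconstruction is:

- *possible* if some estimator $\hat\sigma(G,J)$ has $|O(s,\hat\sigma)|\ge c$ w.h.p., for a constant $c>0$;
- *easy* if a randomized polynomial-time estimator does so;
- *impossible* if $\mathbb E\,O(s,\hat\sigma)^2\to0$ for every estimator.

#### 2. Replica symmetry on the Nishimori line

Let $q=O(\sigma,\sigma')$ be the overlap of two independent posterior samples, and define

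$$\Gamma_{ij}=\langle\sigma_i\sigma_j\rangle,\qquad Q=\langle q^2\rangle=\frac1{N^2}\sum_{i,j}\Gamma_{ij}^2,\qquad\mathcal V=\big\langle(q^2-Q)^2\big\rangle .$$

The posterior is *replica symmetric* if $\mathbb E\mathcal V\to0$. This means that the overlap distribution of a typical instance has only the peaks $\pm\sqrt Q$. In the static RSB phase predicted in [1], $q^2$ would take the two values $0$ and $q_1^2$ with non-vanishing weights, so $\mathbb E\mathcal V$ would stay positive.

Given the data, $s$ is itself a posterior sample (the Nishimori identity). In an RS phase, a posterior sample therefore has $O(s,\sigma)^2=Q+o(1)$ in probability. Conversely, by Cauchy–Schwarz, every estimator satisfies

$$\mathbb E\,O(s,\hat\sigma)^2=\mathbb E\,\frac1{N^2}\sum_{i,j}\hat\sigma_i\hat\sigma_j\Gamma_{ij}\le\mathbb E\sqrt Q.\tag{2}$$

## III. Results

### A. Phase diagram

The first result holds well beyond the Ising prior.

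**Theorem 1 (no static RSB).** *Let $G$ be any $d$-regular graph whose adjacency eigenvalues, except the top one, have modulus at most $\varrho d$ with $\varrho<1$. Let the signal have an arbitrary prior on $\{\pm1\}^N$. For every $\beta>0$, the Bayes-optimal posterior satisfies*

$$\mathbb E\mathcal V\le CN^{-\nu},$$

*where $C,\nu>0$ depend only on $\beta$ and $\varrho$. In particular, by (F2), the posterior (1) is replica symmetric for all $\kappa$ and all $\beta>0$.*

The proof is in Appendix A. It involves no perturbation and no averaging over $\beta$.

The theorem also excludes any splitting into states beyond the global flip. For a function $g$ of the spins, put $\bar g=g-\langle g\rangle$. By Cauchy–Schwarz,

$$\frac1{N^2}\sum_{i,j}\mathrm{Cov}(g,\sigma_i\sigma_j)^2=\big\langle\bar g(\sigma)\,\bar g(\sigma')\,(q^2-Q)\big\rangle\le\langle\bar g^2\rangle\sqrt{\mathcal V}.\tag{3}$$

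Taking $g$ to be an indicator shows that conditioning on any set of non-vanishing posterior weight leaves almost all pair correlations asymptotically unchanged.

The second result determines when the signal can be reconstructed.

**Theorem 2 (phase diagram).** *Let $d\ge3$ and $\beta>0$, and consider the condition*

$$\sinh^2\kappa+\sinh^2\beta>\frac1{d-2}.\tag{4}$$

*(a) If $\kappa\le\kappa_c$ and (4) fails, reconstruction is impossible.*

*(b) If $\kappa\in[\kappa_{\rm rsb},\kappa_c]$ and (4) holds, reconstruction is easy, with failure probability exponentially small in $N$.*

*(c) If $\kappa<\kappa_{\rm rsb}$, reconstruction is possible, with a constant $c=c(d,\kappa)>0$ that does not depend on $\beta$.*

*(d) If $\kappa>\kappa_c$, the constant estimator has $|O|\to m_*>0$ in probability. For $\beta\le\kappa$ it maximizes $\mathbb E\,O^2$. For $\beta>\kappa$ a linear-time estimator has a strictly larger limiting overlap.*

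Since $\sinh^2\kappa_{\rm rsb}=1/(d-2)$, condition (4) holds automatically when $\kappa\le\kappa_{\rm rsb}$. It is therefore the exact threshold for all $\kappa\le\kappa_c$.

### B. A detailed picture of the phase diagram

#### 1. Paramagnetic prior

Consider an edge with $\mathbb Es_e=\theta$. Its label has law $(1+t\theta J_e)/2$, and $\mathbb E[s_e\mid J_e]=\theta_e=(\theta+tJ_e)/(1+t\theta J_e)$. Hence $\lambda:=\mathbb E\theta_e^2$ satisfies

$$1-\lambda=\frac{(1-\theta^2)(1-t^2)}{1-\theta^2t^2}=\frac1{1+\sinh^2\kappa+\sinh^2\beta}.$$

So (4) is equivalent to the Kesten–Stigum condition $(d-1)\lambda>1$. This is the instability condition obtained in [1].

Parts (a) and (b) are proved in Appendix C. The algorithm holds out a few edges. From the other edges it builds a linear subspace of small dimension that contains a good estimator. It then searches near this subspace, by semidefinite programming, for a vector that predicts the held-out labels.

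#### 2. Ferromagnetic prior

*Proof of Theorem 2(d).* The first claim follows from (F3), with $m_*$ the magnetization of the plus state.

If $\beta\le\kappa$, all couplings in (1) are non-negative, as noted in [1]. Griffiths' inequality then gives $\Gamma_{ij}\ge0$, so the middle expression in (2) is maximized by $\hat\sigma\equiv1$.

If $\beta>\kappa$, set $\hat\sigma_i=-1$ when all $d$ labels at $i$ equal $-1$, and $\hat\sigma_i=1$ otherwise. By symmetry we may condition on $\sum_is_i>0$. In the plus state, the root $o$ and its neighbours have a law proportional to $\exp\sum_j(\kappa s_os_j+hs_j)$, with $h>0$. The probability $p_\pm$ that $s_o=\pm1$ and all labels at $o$ equal $-1$ is therefore proportional to $\cosh^d(h\pm(\kappa-\beta))$. Thus $p_->p_+$. By (F3) and the independence of the noise, the overlap converges to $m_*+2(p_--p_+)>m_*$. ∎

#### 3. Prior in a static RSB phase

Theorem 2(c) settles the information-theoretic status of region 5 of [1]. Its proof, in Appendix B, shows that a posterior with small $Q$ would have the local correlations of the free tree measure. Those correlations are too strongly antiferromagnetic to be compatible with (F2).

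The next statement compares the overlap reached from the data with the overlaps present in the prior.

**Proposition 3.** *Let $(s,J)$ and $(s',J')$ be conditionally independent instances on the same random graph, with the same $\kappa$ and the same $\beta>0$. Let $Q,Q'$ be their mean squared overlaps. For every $\epsilon>0$, w.h.p.*

$$O(s,s')^2\le\sqrt{QQ'}+\epsilon .$$

*Proof.* Let $g=N^{-2}\sum_{i,j}w_{ij}\sigma_i\sigma_j$ with $|w_{ij}|\le1$. Its posterior variance is $N^{-2}\sum_{i,j}w_{ij}\mathrm{Cov}(g,\sigma_i\sigma_j)$, which is at most $\mathcal V^{1/4}$ by (3). Apply this to $s$ with $w_{ij}=s_i's_j'$, and then to $s'$ with $w_{ij}=\Gamma_{ij}$. By Theorem 1, $O(s,s')^2=N^{-2}\sum_{i,j}\Gamma_{ij}\Gamma'_{ij}+o(1)$ in probability. Cauchy–Schwarz concludes. ∎

The left-hand side involves only the prior. Whenever $Q$ is self-averaging, arbitrarily weak observations therefore give an overlap at least as large as the top of the prior's overlap distribution. In cavity language, this is the intra-state overlap.

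Part of the glassy region is also algorithmically easy.

**Theorem 4.** *(i) If $\beta>\beta_c(0)$, reconstruction is easy for every prior. (ii) For every $\beta>0$ there is $\epsilon>0$ such that reconstruction is easy for $\kappa_{\rm rsb}-\epsilon<\kappa\le\kappa_{\rm rsb}$.*

*Proof.* (i) Draw independent uniform signs $r_i$ and replace $J_{ij}$ by $r_ir_jJ_{ij}$. This gives exactly an instance with $\kappa=0$ and signal $(r_is_i)_i$. Apply Theorem 2(b) to it, and multiply the output by $r$.

(ii) At $\kappa_{\rm rsb}$, the algorithm of Theorem 2(b) fails with probability at most $e^{-c'N}$ for some $c'>0$. Moreover $P_\kappa(s)\le e^{d|\kappa-\kappa_{\rm rsb}|N}P_{\kappa_{\rm rsb}}(s)$. The same algorithm therefore succeeds when $d|\kappa-\kappa_{\rm rsb}|<c'$. ∎

The argument for (i) converts any algorithm for the unstructured model into one with the same overlap for any prior. Structure thus cannot shrink the easy phase, even though it may disturb a particular algorithm such as Belief Propagation.

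*Comparison with the cavity computation.* In [1], $\beta_{\rm rsb}$ is located by comparing the free entropies of two solutions at Parisi parameter $x=1$. The RSB solution has uniform average messages, so its replicated free entropy is $\ln2+\frac d2\mathbb E\ln\cosh(\kappa+\beta J_e)$. At $\beta=0$ this equals $\Phi_\kappa$, which by (F1) is strictly above the true free entropy. Each of the two quantities moves by at most $d\beta/2$ when $\beta$ is turned on, so the excess persists at small $\beta$. This solution can therefore win the comparison without describing the posterior.

## IV. Discussion and Perspectives

We have determined the information-theoretic phase diagram of the planted spin glass with an Ising prior. The glassiness of the prior does not survive any fixed positive amount of signal. The posterior is replica symmetric, and a glassy signal can be reconstructed from arbitrarily weak observations.

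Three questions remain open.

- We have not shown that the whole glassy region is easy. Between the two regimes of Theorem 4, our estimator is a posterior sample, for which we have no efficient algorithm.
- We do not compute the optimal overlap or analyse Belief Propagation. The RS solution of [1] is the natural candidate for the optimal overlap.
- Theorem 1 concerns the overlap distribution of a given instance. It does not assert that $Q$ is self-averaging across instances, and it does not exclude dynamical RSB.

The proof of Theorem 1 uses the independence of the noise but no property of the prior. This suggests that static RSB in Bayes-optimal inference should be sought in models with correlated or noiseless observations.

## Appendix A: Concentration of the overlap

In this appendix $G$ and the prior are fixed and arbitrary. Let $g:\{\pm1\}^N\to[-1,1]$ be a function that does not depend on $J$, and put $\hat g(J)=\langle g\rangle$. For $T\subset E$, let $J^T$ be $J$ with the labels in $T$ flipped. Set $D_eg=\hat g(J^{\{e\}})-\hat g(J)$.

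### 1. Sensitivity to the observations

**Lemma 1.** $\displaystyle\sum_e\mathbb E(D_eg)^2\le4\sqrt M\,\sinh\beta$.

*Proof.* Let $\mathcal E=(g(s)-\hat g(J))^2\in[0,4]$. Fix $e$ and let $\mathbb E'$ be the expectation given the other labels. Let $g_\pm$ be the value of $\hat g$ when $J_e=\pm1$. Averaging over $\xi_e$ gives

$$\mathbb E'[\mathcal E(\xi_e-t)]=\frac{1-t^2}2\,\mathbb E'\big[s_e\big((g-g_+)^2-(g-g_-)^2\big)\big]=-\frac{1-t^2}2(g_+-g_-)\,\mathbb E'[s_e(2g-g_+-g_-)].$$

Bayes' rule gives $\mathbb E'[(1\pm ts_e)(g-g_\pm)]=0$. Subtracting these two identities yields $t\,\mathbb E'[s_e(2g-g_+-g_-)]=g_+-g_-$. Therefore

$$\sum_e\mathbb E(D_eg)^2=-\frac{2t}{1-t^2}\,\mathbb E\Big[(\mathcal E-2)\sum_e(\xi_e-t)\Big]\le\frac{2t}{1-t^2}\cdot2\sqrt{M(1-t^2)} .$$

The right-hand side equals $4\sqrt M\sinh\beta$. ∎

**Lemma 2.** *Let $e_1,\dots,e_r$ be random edges, each uniform on $E$, and let $S\subset\{e_1,\dots,e_r\}$. Assume that $(e_1,\dots,e_r,S)$ is independent of $(s,J)$. Then, with $B=2e^{3\beta}/\sinh2\beta>1$,*

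$$\mathbb E\,|\mathrm{Cov}(g,\sigma_S)|\le2rB^r\sqrt{\sinh\beta}\;M^{-1/4}.$$

*Proof.* First fix $S$. Flipping the labels in $T$ multiplies the posterior weights by $w_T=\prod_{e\in T}e^{-2\beta J_e\sigma_e}$. Hence

$$\mathrm{Cov}(g,w_T)=\langle w_T\rangle\big(\hat g(J^T)-\hat g(J)\big),\qquad\langle w_T\rangle\le e^{2\beta|T|}.$$

Expand $\sigma_S$ using $\sigma_e=J_e(\cosh2\beta-w_{\{e\}})/\sinh2\beta$. This gives

$$|\mathrm{Cov}(g,\sigma_S)|\le\Big(\frac{e^{2\beta}}{\sinh2\beta}\Big)^{|S|}\sum_{T\subset S}\big|\hat g(J^T)-\hat g(J)\big| .$$

The law of $J^T$ has density at most $e^{2\beta|T|}$ with respect to that of $J$. Flipping one label at a time, we obtain in $L^2(\mathbb E)$

$$\|\hat g(J^T)-\hat g(J)\|_2\le e^{\beta|S|}\sum_{e\in S}\|D_eg\|_2 .$$

So $\|\mathrm{Cov}(g,\sigma_S)\|_2\le B^r\sum_{l=1}^r\|D_{e_l}g\|_2$. Now average over the edges and apply Lemma 1 with Jensen's inequality. ∎

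### 2. Proof of Theorem 1

Let $A$ be the adjacency matrix, let $\tau_i=\sigma_i\sigma_i'$, and put $q_r=N^{-1}\tau^{\mathsf T}(A/d)^r\tau$. The spectral assumption gives $|q_r-q^2|\le\varrho^r$.

Run a simple random walk of $r$ steps from a uniform vertex, and let $S$ be the set of edges crossed an odd number of times. Each step uses a uniform edge, and $q_r$ is the average of $\sigma_S\sigma'_S$ over the walk. With covariances taken over two replicas,

$$\mathcal V\le\varrho^r+\mathbb E_{\rm walk}\,\mathrm{Cov}(q^2,\sigma_S\sigma_S').$$

For each $S$,

$$\mathrm{Cov}(q^2,\sigma_S\sigma'_S)=\frac1{N^2}\sum_{i,j}\Big(\langle\sigma_i\sigma_j\sigma_S\rangle^2-\Gamma_{ij}^2\langle\sigma_S\rangle^2\Big)\le\frac2{N^2}\sum_{i,j}|\mathrm{Cov}(\sigma_i\sigma_j,\sigma_S)| .$$

Lemma 2 now gives $\mathbb E\mathcal V\le\varrho^r+4rB^r\sqrt{\sinh\beta}\,M^{-1/4}$. Since $M\ge N$, the choice $r=\lfloor\ln N/(8\ln B)\rfloor$ proves the theorem. ∎

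## Appendix B: Reconstruction with a glassy prior

Fix $\kappa<\kappa_{\rm rsb}$. Choose $\beta_0>0$ with $\kappa+\beta_0<\kappa_{\rm rsb}$, and set $\theta_*=|\tanh(\kappa+\beta_0)|>(d-1)^{-1/2}$.

A larger $\beta$ can be reduced to $\beta_0$ by flipping labels at random. We may therefore assume $0<\beta\le\beta_0$. Then $\theta_e\le-\theta_*$ and $|\kappa+\beta J_e|\le2|\kappa|$ on every edge. Below, $C$ denotes constants that depend only on $d$ and $\kappa$. Only the $o(1)$ terms depend on $\beta$.

### 1. A cavity inequality

**Lemma 3.** *Let $v_0,\dots,v_j$ be a uniformly random non-backtracking walk of fixed length $j\ge1$. Write $v=v_0$ and $e=(a,b)=(v_{j-1},v_j)$. For every Lipschitz function $\phi:[0,1]\to[0,1]$,*

$$\mathbb E\big[\phi(Q)\,|\Gamma_{vb}-\theta_e\Gamma_{va}|\big]\le C\,\mathbb E\big[\phi(Q)\,Q^{1/4}\big]+o(1).$$

*Proof.* Draw independently a uniform oriented edge $f=(c,c')$. Let $\langle\cdot\rangle_f$ be the Boltzmann average with the coupling on $f$ deleted. Let $\langle\cdot\rangle_-$ and $Q_-$ refer to the system with both $e$ and $f$ deleted.

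*Step 1: deleting the edges.* Deleting $f$ reweights the posterior by $1-\theta_f\sigma_f$, which lies in $[1/C,2]$, and likewise for $e$. Hence

$$|\langle g\rangle_f-\langle g\rangle|\le C|\mathrm{Cov}(g,\sigma_f)|,\qquad|\langle g\rangle_--\langle g\rangle|\le C\sum_{S\subset\{e,f\}}|\mathrm{Cov}(g,\sigma_S)| .$$

Apply Lemma 2 to the second bound, with $g$ ranging over all products of two spins. This gives $\mathbb E|Q-Q_-|\to0$.

Apply Lemma 2 to the first bound, conditionally on the walk, with $g=\sigma_v\sigma_b$ and $g=\sigma_v\sigma_a$. Up to $o(1)$ in mean, we may then replace $\Gamma_{vb}-\theta_e\Gamma_{va}$ by

$$\langle\sigma_v\sigma_b(1-\theta_e\sigma_e)\rangle_f=\langle1-\theta_e\sigma_e\rangle_f\,\langle\sigma_v\sigma_b\rangle_- .$$

The left-hand side of the lemma is thus at most $2\,\mathbb E[\phi(Q_-)|\langle\sigma_v\sigma_b\rangle_-|]+o(1)$.

*Step 2: switching.* Call the tuple $(G,J,\text{walk},f)$ admissible if:

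- the vertices $a,b,c,c'$ are distinct;
- neither $(a,c)$ nor $(b,c')$ is an edge;
- the first $j-1$ steps of the walk use neither $e$ nor $f$.

This holds w.h.p., because $G$ is locally tree-like and $f$ is uniform.

On an admissible tuple, replace the edges $(a,b)$ and $(c,c')$ by $(a,c)$ and $(b,c')$, carrying over their labels in this order. Let the new walk end at $c$, and let the new $f$ be $(b,c')$. This map is an involution on admissible tuples. It preserves $v$ and the system with both edges deleted, and it exchanges the roles of $b$ and $c$.

The probability of a tuple is proportional to $Z(G,J)/Z_\kappa(G)$. The switching changes this ratio by a factor at most $e^{12|\kappa|}$. Therefore

$$\mathbb E\big[\phi(Q_-)|\langle\sigma_v\sigma_b\rangle_-|\big]\le e^{12|\kappa|}\,\mathbb E\big[\phi(Q_-)|\langle\sigma_v\sigma_c\rangle_-|\big]+o(1).$$

*Step 3: restoring the edges.* Put $g=\sigma_v(1-\theta_e\sigma_e)$, so that $|g|\le2$. Then

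$$|\langle\sigma_v\sigma_c\rangle_-|\le C\,|\langle g\,(\sigma_c-\theta_f\sigma_{c'})\rangle|\le C\big(|\langle g\sigma_c\rangle|+|\langle g\sigma_{c'}\rangle|\big).$$

Given the data and the walk, each of $c$ and $c'$ is a uniform vertex. Moreover

$$\frac1N\sum_i\langle g\sigma_i\rangle^2=\langle g(\sigma)g(\sigma')\,q\rangle\le4\sqrt Q .$$

Replace $\phi(Q_-)$ by $\phi(Q)$, using Step 1, and average over $f$. This proves the lemma. ∎

### 2. Proof of Theorem 2(c)

Choose an odd integer $k\ge3$ such that

$$\Delta:=\theta_*^k-(k+1)(d-1)^{-k/2}>0 .$$

Take a uniform non-backtracking walk $v_0,\dots,v_k$, with edges $e_1,\dots,e_k$. Applying Lemma 3 to each initial segment and telescoping gives

$$\mathbb E\Big[\phi(Q)\Big|\Gamma_{v_0v_k}-\prod_{l}\theta_{e_l}\Big|\Big]\le kC\,\mathbb E[\phi(Q)Q^{1/4}]+o(1).\tag{5}$$

The matrix that counts non-backtracking walks of length $k$ is $p_k(A)$, where $p_k(d)=d(d-1)^{k-1}$ and

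$$p_k\big(2\sqrt{d-1}\cos\omega\big)=(d-1)^{k/2}\Big[\frac{\sin(k+1)\omega}{\sin\omega}-\frac{\sin(k-1)\omega}{(d-1)\sin\omega}\Big].$$

Thus $|p_k|/p_k(d)\le(k+1)(d-1)^{-k/2}$ on $[-2\sqrt{d-1},2\sqrt{d-1}]$. By (F2), w.h.p. every configuration $\sigma$ satisfies

$$\mathbb E_{\rm walk}\,\sigma_{v_0}\sigma_{v_k}=\frac{\sigma^{\mathsf T}p_k(A)\sigma}{Np_k(d)}\ge-(k+1)(d-1)^{-k/2}-o(1).$$

On the other hand, $\prod_l\theta_{e_l}\le-\theta_*^k$ because $k$ is odd. So (5) implies

$$\Delta\,\mathbb E\phi(Q)\le kC\,\mathbb E[\phi(Q)Q^{1/4}]+o(1).$$

Choose $\epsilon=\epsilon(d,\kappa)\in(0,1/2)$ with $kC(2\epsilon)^{1/4}\le\Delta/2$. Take $\phi=1$ on $[0,\epsilon]$ and $\phi=0$ on $[2\epsilon,1]$. Then $\mathbb E\phi(Q)\to0$, so $Q>\epsilon$ w.h.p. By Theorem 1 and the Nishimori identity, a posterior sample has $O(s,\sigma)^2\ge\epsilon/2$ w.h.p. ∎

## Appendix C: Paramagnetic prior

Here $\kappa\in[\kappa_{\rm rsb},\kappa_c]$. We take $G$ from the configuration model, that is, a uniform pairing of $dN$ half-edges. It is simple with probability bounded away from zero, and it is then uniform. All conclusions therefore transfer to simple graphs.

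We add independent marks. Each edge belongs to a set $H$ with probability $\delta$, and each vertex belongs to a set $U$ with probability $\eta$. An event is called *negligible* if its probability is exponentially small in $N$.

### 1. Comparison with a tree

Define the planted law

$$\mathbb P^*(G,s)=\mathbb P(G)\,\frac{e^{\kappa\sum_es_e}}{\mathbb EZ_\kappa},$$

with labels and marks generated as before. The *tree model* lives on the $d$-regular tree. Its root spin is uniform, the $s_e$ are i.i.d. with mean $\theta$, and labels and marks follow the same rules.

**Lemma 4.** *(i) An event that is negligible under $\mathbb P^*$ is negligible under $\mathbb P$.*

*(ii) Fix $\epsilon>0$ and a function of the spins, labels and marks within a fixed distance of a half-edge. Under $\mathbb P^*$, outside a negligible event, its average over half-edges is within $\epsilon$ of its mean in the tree model.*

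*Proof.* Let $\pi$ be the empirical law of $(s_i,s_j)$ over oriented edges, and let $\pi_1$ be its marginal. By Stirling's formula, a given $\pi$ contributes $\exp(N\psi(\pi)+O(\ln N))$ to $\mathbb EZ_\kappa$, where

$$\psi(\pi)=\frac d2\Big(\mathsf h(\pi)+\kappa\sum_{s,s'}\pi(s,s')ss'\Big)-(d-1)\,\mathsf h(\pi_1)$$

and $\mathsf h$ is the entropy.

A boundary point cannot maximize $\psi$. Indeed, moving a little weight to a vanishing entry increases $\psi$ with infinite slope; if $\pi_1$ is degenerate, use the off-diagonal entries. Interior stationary points have the form $\pi\propto e^{\kappa ss'+h(s+s')}$ with $h=(d-1)\operatorname{atanh}(\theta\tanh h)$. Since $(d-1)\theta\le1$, this forces $h=0$.

The unique maximizer is therefore $\pi^*=(1+\theta ss')/4$, with value $\Phi_\kappa$. So $\ln\mathbb EZ_\kappa=N\Phi_\kappa+o(N)$, and any fixed deviation of $\pi$ from $\pi^*$ is negligible under $\mathbb P^*$.

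(i) Switching two edges changes $\ln Z_\kappa$ by $O(1)$. By Azuma's inequality and (F1), for every $\epsilon>0$ the event $Z_\kappa<e^{-\epsilon N}\mathbb EZ_\kappa$ is negligible under $\mathbb P$. Outside this event, $\mathbb P\le e^{\epsilon N}\mathbb P^*$. Taking $\epsilon$ small proves (i).

(ii) The *type* of an edge consists of its two spins, its label, and whether it lies in $H$. Condition on $s$, $U$ and the number of edges of each type. By the above and Hoeffding's inequality, outside a negligible event the frequencies of edge types and of marked spins are within any fixed $\zeta>0$ of their tree values. We then call the conditioning *typical*.

The weight of a marked graph under $\mathbb P^*$ depends only on these counts, so its conditional law is uniform. We can generate it from a fixed list of edges of the prescribed types. For each spin value, attach the edge ends with that spin to the half-edges with that spin, using an independent uniform bijection.

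Exploring a neighbourhood is then sampling without replacement. Its law is therefore within $O(\zeta)+o(1)$ of the tree law. A transposition in either bijection changes the sum of the function over half-edges by $O(1)$. Azuma's inequality for random permutations concludes. ∎

### 2. Proof of Theorem 2(a)

The hypothesis implies $\kappa>\kappa_{\rm rsb}$ and $(d-1)\lambda\le1$.

Let $h_i$ be the posterior mean of $s_i$ when all spins at distance at least $k$ from $i$ are also revealed. By the Markov property, $h_i$ depends only on the ball of radius $k$ around $i$. For $j$ outside this ball, $\Gamma_{ij}=\mathbb E[h_is_j\mid G,J]$, so $\mathbb E\Gamma_{ij}^2\le\mathbb Eh_i^2$. By Lemma 4, $\limsup\mathbb EQ$ is at most the tree value of $\mathbb Eh^2$.

Consider a tree root with $r$ branches, and let $X_l$ be the posterior mean of its spin given branch $l$ alone. Given the root spin $s$, the branches are independent, with densities $1+sX_l$ relative to their marginal laws. Let $\mathbb E_0$ be the product of these marginal laws, and put

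$$z=\frac12\prod_l(1+X_l)+\frac12\prod_l(1-X_l).$$

Bayes' rule gives

$$1-\mathbb Eh^2=\mathbb E_0\Big[z^{-1}\prod_l(1-X_l^2)\Big]\ge\prod_l\big(1-\mathbb EX_l^2\big).$$

The inequality is Jensen's. Under $\mathbb E_0$ the signs of the $X_l$ are independent and symmetric, so $z$ has mean $1$ given the $|X_l|$.

Each $X_l$ equals $\theta_e$ times the posterior mean of the child, and these two factors are independent. Let $y_k$ be the value of $\mathbb Eh^2$ on the $(d-1)$-ary tree of depth $k$. Then

$$y_k\le1-(1-\lambda y_{k-1})^{d-1}.$$

When $(d-1)\lambda\le1$, the map $y\mapsto1-(1-\lambda y)^{d-1}$ lies strictly below the identity on $(0,1]$. Hence $y_k\to0$. At a root with $d$ branches, $\mathbb Eh^2\le d\lambda y_{k-1}\to0$. So $\mathbb EQ\to0$, and (2) concludes. ∎

### 3. The algorithm

Assume $(d-1)\lambda>1$. Choose $\delta\in(0,1)$ such that $\Lambda:=(d-1)(1-\delta)\lambda>1$, and set

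$$\gamma=t(1-\theta^2),\qquad K=\frac\Lambda{\Lambda-1},\qquad\alpha=\frac\gamma{1000K}.$$

The remaining constants are fixed below, in the order $R_0,R,\eta,k$. None depends on $N$.

The algorithm first draws $H$ and $U$. Let $\mathcal C$ be the set of half-edges belonging to edges of $H$, and let $n=|\mathcal C|$. For $a\in\mathcal C$, $s_a$ denotes the spin at the vertex of $a$. We use two matrices.

- For $a\in\mathcal C$ and $v\in U$, let $W_{av}=(\eta\Lambda^k)^{-1}\sum_\omega\prod_{e\in\omega}\theta_e$. The sum runs over non-backtracking walks $\omega$ of length $k$ from the vertex of $a$ to $v$ that use no edge of $H$.
- For $a,b\in\mathcal C$, let $Y_{ab}=J_e-t\theta$ if $a$ and $b$ form an edge $e\in H$, and $Y_{ab}=0$ otherwise.

Let $\Pi$ be the projector onto the orthogonal complement of the range of $W$ in $\mathbb R^{\mathcal C}$. Define

$$\Omega=\alpha I+\frac{24}\alpha\,\Pi,\qquad F=Y-\Omega .$$

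Write $[x]_R$ for coordinatewise truncation to $[-R,R]$. The algorithm continues as follows.

1. Maximize $\operatorname{tr}(FX)$ over $X\succeq0$ with all $X_{aa}\le R_0^2$, to additive accuracy $\gamma n/42$.
2. Draw $N$ independent Gaussian vectors $g\sim\mathcal N(0,X)$. Among the vectors $[g]_R$, keep the one, $u$, with the largest $u^{\mathsf T}Fu$.
3. Output independent signs $\hat\sigma_i$ with means $(dR)^{-1}\sum_{a\in\mathcal C\text{ at }i}u_a$.

The running time is polynomial in $N$.

### 4. Proof of Theorem 2(b)

By Lemma 4(i) we may work under $\mathbb P^*$. All claims below hold outside negligible events. In particular, $n\ge\delta N$ and $|U|\le2\eta N$.

*Step 1: a good vector lies near the range of $W$.* Let $L=W(s_v)_{v\in U}$. In the tree model, the variables $x_e=\theta_es_e\mathbf 1_{e\notin H}$ are i.i.d. Since $\theta_e=\mathbb E[s_e\mid J_e]$, they satisfy $\mathbb Ex_e=\mathbb Ex_e^2=\Lambda/(d-1)$.

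Consider the paths of length $k$ in the $(d-1)$-ary tree behind a half-edge $a$. The sum

$$T_k=\Lambda^{-k}\sum_{\text{paths }\omega}\ \prod_{e\in\omega}x_e$$

is a martingale of mean $1$. Grouping pairs of paths by their last common vertex gives $\mathbb ET_k^2\le\sum_{j=0}^k\Lambda^{-j}\le K$. So $T_k$ converges in $L^2$ to a limit $T$, which does not depend on $\eta$.

Averaging over $U$ gives $\mathbb E(s_aL_a-T_k)^2\le1/(\eta\Lambda^k)$. Hence $s_aL_a\to T$ in $L^2$ as $k\to\infty$, for every fixed $\eta$.

Fix $R_0$ with $\|T-[T]_{R_0}\|_2<\alpha$, and put $u^0=[L]_{R_0}$. For any $\eta$ and all large enough $k$, Lemma 4(ii) gives

$$\|\Pi u^0\|^2\le\|u^0-L\|^2\le\alpha^2n,\qquad\|u^0\|^2\le2Kn,\qquad u^0\cdot s\ge n/2 .\tag{6}$$

*Step 2: the held-out edges give a uniform test.* Put $\Xi=Y-(\gamma/n)ss^{\mathsf T}$, so that $\|\Xi\|\le3$. We claim that for every $R$ there is $\eta>0$, independent of $k$, such that

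$$|u^{\mathsf T}\Xi u|\le25\alpha n+u^{\mathsf T}\Omega u\qquad\text{for all }u\in[-R,R]^{\mathcal C}.\tag{7}$$

Use the typical conditioning from the proof of Lemma 4, and condition also on all edges outside $H$ with their labels. This fixes $\mathcal C$, $W$ and $\Pi$. The ends of the edges in $H$ are still attached to $\mathcal C$ by two independent uniform bijections.

In the tree model, for $e=(i,j)$ and signs $s,s'$,

$$\mathbb E\big[(J_e-t\theta)\mathbf 1_{s_i=s,\,s_j=s'}\big]=\frac{1+\theta ss'}4\,t\,(ss'-\theta)=\frac{\gamma ss'}4 .$$

Fix $v\in[-R,R]^{\mathcal C}$, and let $\bar v_\pm$ be its averages over the half-edges of spin $\pm1$. Both the conditional mean of $v^{\mathsf T}Yv$ and the quantity $(\gamma/n)(v\cdot s)^2$ equal

$$\frac{\gamma n}4(\bar v_+-\bar v_-)^2+O\big(R^2(1+\zeta n/\delta)\big).$$

Take $\zeta$ small enough that their difference is at most $\alpha n/2$. A transposition changes $v^{\mathsf T}Yv$ by at most $16R^2$. By Azuma's inequality, for an absolute constant $c_0>0$, the conditional probability that $|v^{\mathsf T}\Xi v|>\alpha n$ is at most $2\exp(-c_0\alpha^2n/R^4)$.

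The ball of radius $R\sqrt n$ in the range of $W$ has an $\alpha\sqrt n$-net with at most $(1+2R/\alpha)^{2\eta N}$ points. Truncate these points to $[-R,R]^{\mathcal C}$. If $\eta$ satisfies

$$4\eta\ln(1+2R/\alpha)\le c_0\alpha^2\delta/R^4,$$

a union bound gives $|v^{\mathsf T}\Xi v|\le\alpha n$ at all the truncated points.

Truncation cannot increase the distance to a point of the cube. So every $u\in[-R,R]^{\mathcal C}$ has such a point $v$ with $\|u-v\|\le\|\Pi u\|+\alpha\sqrt n$. Consequently

$$\begin{aligned}|u^{\mathsf T}\Xi u|&\le\alpha n+6\|u\|\|u-v\|+3\|u-v\|^2\\&\le\alpha n+\alpha\|u\|^2+\frac{12}\alpha\|u-v\|^2\\&\le25\alpha n+\alpha\|u\|^2+\frac{24}\alpha\|\Pi u\|^2 .\end{aligned}$$

This is (7).

*Step 3: rounding.* We have $\|F\|\le3+24/\alpha$. Let $Z$ be a standard Gaussian variable, and fix $R\ge R_0$ so large that

$$2(3+24/\alpha)\,R_0\,\big\|(R_0|Z|-R)_+\big\|_2\le\gamma/56 .$$

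Then fix $\eta$ as in Step 2 and $k$ as in Step 1. By (6) and (7),

$$(u^0)^{\mathsf T}Fu^0\ge\frac\gamma n(u^0\cdot s)^2-25\alpha n-2(u^0)^{\mathsf T}\Omega u^0\ge\Big(\frac\gamma4-(73+4K)\alpha\Big)n\ge\frac{\gamma n}6 .$$

The matrix $u^0(u^0)^{\mathsf T}$ is feasible, so the computed solution has $\operatorname{tr}(FX)\ge\gamma n/7$.

For $g\sim\mathcal N(0,X)$ and $u=[g]_R$, we have $|g^{\mathsf T}Fg-u^{\mathsf T}Fu|\le2\|F\|\|g\|\|g-u\|$. By Cauchy–Schwarz and the choice of $R$, the mean of $u^{\mathsf T}Fu$ is at least $\gamma n/7-\gamma n/56=\gamma n/8$.

Since $u^{\mathsf T}Fu\le2R^2n$, each draw reaches $\gamma n/10$ with probability at least $\gamma/(80R^2)$. The best of the $N$ draws therefore reaches it outside a negligible event. For that vector, (7) gives

$$\frac\gamma n(u\cdot s)^2\ge u^{\mathsf T}Fu-25\alpha n\ge\frac{\gamma n}{10}-\frac{\gamma n}{40}.$$

Hence $|u\cdot s|\ge n/4$. The overlap $O(s,\hat\sigma)$ has conditional mean $u\cdot s/(dRN)$. By Hoeffding's inequality, $|O(s,\hat\sigma)|\ge\delta/(8dR)$ outside a negligible event. ∎
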